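# A short proof of the central limit theorem for monochromatic triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Fang and Yan proved a quantitative central limit theorem for the number of monochromatic triangles in a randomly colored graph. We give a short proof, with a better exponent, from Stein's lemma and Parseval's identity. Color symmetry lets us bound the key variance by second differences, and a single application of the product rule then replaces the classification of overlapping triangles. The proof applies unchanged to every subgraph. We also give a short proof of the fourth moment theorem, which lowers the number of colors required for general subgraphs from 30 to the optimal uniform value 5.

## 1. Introduction

Color the vertices of a graph $G$ independently and uniformly with $c\ge2$ colors. Assume that $G$ contains a triangle, and let $Z$ be the number of monochromatic triangles, normalized to have mean 0 and variance 1. With $\mathcal N$ standard normal, write

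$$\operatorname{Kol}(Z)=\sup_x|\mathbb P(Z\le x)-\mathbb P(\mathcal N\le x)|,\qquad \operatorname{Wass}(Z)=\sup_{\varphi\ 1\text{-Lipschitz}}|\mathbb E\varphi(Z)-\mathbb E\varphi(\mathcal N)|.$$

Let $d_{uv}$ be the number of triangles containing both $u$ and $v$. Let $P_1$ be the number of triangles. For $s\ge2$, let $P_s=\sum_{u<v}\binom{d_{uv}}s$ be the number of *$s$-pyramids*, that is, sets of $s$ triangles with a common edge. Define the weighted number of 4-cycles

$$b=\frac18\sum_{u,t,v,s\ \text{distinct}}d_{ut}d_{tv}d_{vs}d_{su}.\tag{1}$$

### Previous results

The main theorem of Bhattacharya, Fang and Yan [2, Theorem 1.1] states that, for every $c\ge2$,

$$\operatorname{Kol}(Z)\le K(c)\big(R_1^{1/4}+R_2\big)^{1/5},\qquad R_1=\frac{1+P_4}{(P_1+P_2)^2},\quad R_2=\frac b{(P_1+P_2)^2}.\tag{2}$$

Their proof applies the Heyde–Brown martingale central limit theorem [9]. It expands the error terms into products of four Hoeffding components and estimates the possible overlap patterns one by one.

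They also prove $\operatorname{Kol}(Z)\le K(c)(\mathbb EZ^4-3)^{1/20}$ for $c\ge5$, by computing the coefficients of 32 configurations in $\mathbb EZ^4-3$. They show that the condition $\mathbb EZ^4\to3$ is always necessary for asymptotic normality, and that it is not sufficient when $c\le4$.

Das, Himwich and Mani [7] extended the martingale proof to all connected subgraphs and obtained the fourth moment bound for $c\ge30$. Mani and Mikulincer [10] treated $c=2$ using influences and the invariance principle, with better rates when no vertex is influential.

For monochromatic edges, the limit theorem is due to Bhattacharya, Diaconis and Mukherjee [1]. Döbler [8] gave a quantitative proof for edges by Stein's method and suggested extending it to other subgraphs.

### What is new

It costs nothing to work more generally. Let $\mathcal H$ be a nonempty finite list of $r$-element subsets of $\{1,\dots,n\}$, where $r\ge2$ and repetitions are allowed. For example, $\mathcal H$ may list the vertex sets of the copies of a fixed graph in $G$. Let $T$ count the monochromatic members of $\mathcal H$, and put $\sigma^2=\operatorname{Var}T$ and $Z=(T-\mathbb ET)/\sigma$.

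Let $d_J$ be the number of members of $\mathcal H$ containing the set $J$. We write $d_{uv}$ and $d_{uvt}$ for pairs and triples, with the value 0 if an index is repeated. Thus $\sum_td_{uvt}=(r-2)d_{uv}$. Define $b$ by (1), and put

$$S=\sum_{u<v}d_{uv}^2,\qquad m=\max_{u<v}d_{uv}.$$

Constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $c$ and $r$.

**Theorem 1.** *For every $c\ge2$,*

$$\operatorname{Kol}(Z)^2\le\operatorname{Wass}(Z)\lesssim\Big(\frac m{\sqrt S}+\frac b{S^2}\Big)^{1/2}.$$

**Theorem 1 implies (2).** For triangles, $S=3P_1+2P_2\ge P_1+P_2$ and $m^4\le256\big(1+\binom m4\big)\le256(1+P_4)$. Hence $m/\sqrt S\le4R_1^{1/4}$ and $b/S^2\le R_2$. This gives (2) with the outer exponent $1/4$. Since $\operatorname{Kol}(Z)\le1$, the exponent $1/5$ follows.

The next theorem recovers the remaining results on triangles in [2]. It also replaces the threshold 30 of [7] by 5.

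**Theorem 2.**

(a) *If $c\ge5$, then $\mathbb EZ^4-3\gtrsim(m^4+b)/S^2$, and consequently $\operatorname{Kol}(Z)\lesssim(\mathbb EZ^4-3)^{1/16}$.*

(b) *For every $c\ge2$, $\mathbb EZ^8\lesssim1$. Hence, for fixed $c$ and $r$, convergence of $Z$ to $\mathcal N$ in law implies $\mathbb EZ^4\to3$.*

(c) *For each $c\in\{2,3,4\}$ there is a sequence of graphs with $P_1\to\infty$ whose normalized triangle counts satisfy $\mathbb EZ^4\to3$ but do not converge to $\mathcal N$.*

In particular, for fixed $r$ and $c\ge5$, asymptotic normality is equivalent both to $\mathbb EZ^4\to3$ and to $m^4+b=o(S^2)$. Parts (b) and (c) are known for subgraph counts [2, 7], and we include short proofs for completeness.

### The simplification, and credit for the ingredients

The laborious step in [2] and [7] is bounding the variance of a quadratic expression in the increments of $T$. We observe that this expression is unchanged when all colors are shifted simultaneously. Its variance is therefore bounded by its *second* differences. These are bounded directly by the numbers $d_{uv}$ and $d_{uvt}$, so no configurations of triangles need to be listed. The martingale limit theorem is not needed either.

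The individual tools have precedents. Ordering the vertices by a weighted degree comes from [2]. Step 4 below is a variant of Döbler's Clark–Ocone bound [8]; see also Chatterjee [4]. Inequality (4) is a form of the higher-order Efron–Stein inequality [3], and its use is in the spirit of second-order Poincaré inequalities [5]. Positivity of Fourier coefficients, which we use in Section 3, was exploited for $c=2$ in [10].

## 2. Proof of Theorem 1

We quote only the following textbook facts; see [6, Lemma 2.4] and [11, Proposition 1.2 and Theorem 3.1].

**Stein's lemma.** *For any integrable random variable $Z$,*

$$\operatorname{Kol}(Z)^2\le\operatorname{Wass}(Z)\le\sup_f\big|\mathbb E[f'(Z)-Zf(Z)]\big|,$$

*where $f$ ranges over bounded differentiable functions such that $|f'|\le1$ and $f'$ is 2-Lipschitz.*

### Step 1. Color symmetry

Regard the coloring $X$ as a uniform element of $\mathbb Z_c^n$, and random variables as functions on $\mathbb Z_c^n$. Let $e_u$ be the $u$th unit vector, and define

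$$\tau_uF(x)=F(x+e_u),\qquad \Delta_uF=\tau_uF-F.$$

Let $E_u$ denote averaging over coordinate $u$. All these operators commute, and $\Delta_uE_u=0$. On every $L^p$, the operator $\tau_u$ is an isometry and $E_u$ is a contraction.

Call $F$ *invariant* if $F(x+(1,\dots,1))=F(x)$ for all $x$. The count $T$ is invariant. Sums, products and the operators above preserve invariance.

**Lemma.** *If $F$ is real and invariant, then for every vertex $t$,*

$$\operatorname{Var}F\lesssim\sum_{u\ne t}\|\Delta_uF\|_2^2,\tag{3}$$

*and*

$$\operatorname{Var}F\lesssim\sum_{u<v}\|\Delta_u\Delta_vF\|_2^2.\tag{4}$$

*Proof.* Expand $F$ in the orthonormal characters $\chi_\xi(x)=\omega^{\xi\cdot x}$, where $\xi\in\mathbb Z_c^n$ and $\omega=e^{2\pi i/c}$. Call $\xi$ *balanced* if $\sum_u\xi_u=0$ in $\mathbb Z_c$. By invariance, only balanced $\xi$ occur, and a nonzero balanced $\xi$ has at least two nonzero coordinates. Moreover $\Delta_u\chi_\xi=(\omega^{\xi_u}-1)\chi_\xi$, and $|\omega^{\xi_u}-1|\ge|\omega-1|$ when $\xi_u\ne0$. Both bounds follow from Parseval's identity. ∎

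Let $I_h$ be the indicator that $h\in\mathcal H$ is monochromatic. Fixing any $v\in h$, we have

$$I_h=\prod_{u\in h\setminus\{v\}}\frac1c\sum_{j\in\mathbb Z_c}\omega^{j(X_u-X_v)}.$$

This is $c^{1-r}$ times the sum of $\chi_\xi$ over all balanced $\xi$ supported in $h$. Therefore

$$T-\mathbb ET=c^{1-r}\sum_{|J|\ge2}d_Jg_J,\qquad g_J=\sum_{\substack{\xi\ \text{balanced}\\ \operatorname{supp}\xi=J}}\chi_\xi.\tag{5}$$

Keeping only the pairs $J$ in Parseval's identity gives $\sigma^2\gtrsim S$.

### Step 2. Ordering the vertices

Put $w_t=\sum_ud_{ut}^2$, so that $\sum_tw_t=2S$. Label the vertices so that $w_1\ge\dots\ge w_n$, and put $\ell_t=\sum_{u<t}d_{ut}^2$. Then $\ell_t\le tm^2$ and $\ell_t\le w_t\le2S/t$. Multiplying these two bounds gives

$$\ell_t\le L:=m\sqrt{2S},\qquad\text{and hence}\qquad\sum_t\ell_tw_t\le2LS.\tag{6}$$

### Step 3. The increments

Define the invariant, mean-zero random variables

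$$A_t=T-E_tT,\qquad U_t=E_{t+1}\cdots E_nA_t.$$

The $U_t$ are the martingale differences of $T$. In particular $\sum_tU_t=T-\mathbb ET$ and $E_tU_t=0$, and $\Delta_uU_t=0$ for $u>t$.

We have $A_t=\sum_{h\ni t}(I_h-E_tI_h)$. Each summand is at most 1 in absolute value and depends only on the coordinates in $h$. Thus, for $F=A_t$ and distinct indices, we have the pointwise bounds

$$|\Delta_uF|\le2d_{ut},\qquad|\Delta_u\Delta_vF|\le4d_{uvt}.\tag{7}$$

By averaging, (7) also holds for $F=U_t$. Now (3) gives $\|U_t\|_2^2\lesssim\ell_t$ and $\|A_t\|_2^2\lesssim w_t$. Since $\Delta_u(A_t^2)=(\Delta_uA_t)(A_t+\tau_uA_t)$, it also gives $\operatorname{Var}(A_t^2)\lesssim w_t\|A_t\|_2^2\lesssim w_t^2$. Thus

$$\|U_t\|_2^2\lesssim\ell_t\le L,\qquad\|A_t\|_4^2\lesssim w_t.\tag{8}$$

### Step 4. Stein's method

Put

$$\Gamma=\sum_tE_t(U_tA_t).$$

Since $E_tU_t=0$, we have $\mathbb E\Gamma=\sum_t\mathbb E[U_tT]=\sigma^2$.

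Take $f$ as in Stein's lemma. The variable $Z_t=E_tZ=Z-A_t/\sigma$ does not depend on $X_t$, so

$$\mathbb E[Zf(Z)]=\frac1\sigma\sum_t\mathbb E\big[U_t\big(f(Z)-f(Z_t)\big)\big].$$

Replace $f(Z)-f(Z_t)$ by $f'(Z_t)A_t/\sigma$, with pointwise error at most $A_t^2/\sigma^2$. The right side becomes

$$\frac1{\sigma^2}\sum_t\mathbb E\big[E_t(U_tA_t)\,f'(Z_t)\big].$$

Now replace $f'(Z_t)$ by $f'(Z)$, with pointwise error at most $2|A_t|/\sigma$. This produces $\sigma^{-2}\mathbb E[\Gamma f'(Z)]$.

By Hölder's inequality, both $\mathbb E|U_tA_t^2|$ and $\mathbb E|E_t(U_tA_t)\,A_t|$ are at most $\|U_tA_t\|_{4/3}\|A_t\|_4\le\|U_t\|_2\|A_t\|_4^2$. Stein's lemma, (8) and $\sigma^2\gtrsim S$ therefore give

$$\operatorname{Wass}(Z)\le\frac{\sqrt{\operatorname{Var}\Gamma}}{\sigma^2}+\frac3{\sigma^3}\sum_t\|U_t\|_2\|A_t\|_4^2\lesssim\frac{\sqrt{\operatorname{Var}\Gamma}}S+\sqrt{\frac LS}.\tag{9}$$

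### Step 5. The variance of $\Gamma$

The function $\Gamma$ is invariant, so we may use (4). Fix $u<v$. The terms of $\Gamma$ with $t\in\{u,v\}$ are annihilated by $\Delta_u\Delta_v$, because $\Delta_tE_t=0$. For any other $t$, the product rule $\Delta_u(FF')=(\Delta_uF)(\tau_uF')+F\Delta_uF'$ gives

$$\begin{aligned}\Delta_u\Delta_v(U_tA_t)={}&(\Delta_u\Delta_vU_t)(\tau_u\tau_vA_t)+U_t\,\Delta_u\Delta_vA_t\\&+(\Delta_uU_t)(\tau_u\Delta_vA_t)+(\Delta_vU_t)(\tau_v\Delta_uA_t).\end{aligned}$$

We bound the $L^2$ norms of these terms by (7) and (8).

- The first vanishes unless $t>v$, in which case $w_t\le w_v$. Its norm is $\lesssim d_{uvt}\sqrt{w_v}$.
- The second has norm $\lesssim d_{uvt}\sqrt L$.
- The last two vanish unless $t>u$, and have norm $\lesssim d_{ut}d_{vt}$.

Apply the contraction $E_t$ and sum over $t$, using $\sum_td_{uvt}=(r-2)d_{uv}$:

$$\|\Delta_u\Delta_v\Gamma\|_2\lesssim d_{uv}\sqrt{w_v}+d_{uv}\sqrt L+\sum_{t>u}d_{ut}d_{vt}.$$

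By (4),

$$\operatorname{Var}\Gamma\lesssim\sum_v\ell_vw_v+LS+\sum_{u<v}\ \sum_{s,t>u}d_{ut}d_{tv}d_{vs}d_{su}.$$

In the last sum, the terms with $s=t$ total at most $\sum_t\ell_tw_t$, and those with $s\ne t$ total at most $4b$. So (6) gives

$$\operatorname{Var}\Gamma\lesssim LS+b.$$

Substituting this into (9), with $L/S=\sqrt2\,m/\sqrt S$, proves Theorem 1 and hence (2). ∎

## 3. Proof of Theorem 2

Orthogonality of martingale differences and (8) give $\sigma^2=\sum_t\|U_t\|_2^2\lesssim\sum_t\ell_t=S$. Hence $\sigma^2\asymp S$.

### Part (a)

For mean-zero random variables, the joint fourth cumulant is the multilinear form

$$\kappa(F_1,F_2,F_3,F_4)=\mathbb E[F_1F_2F_3F_4]-\mathbb E[F_1F_2]\mathbb E[F_3F_4]-\mathbb E[F_1F_3]\mathbb E[F_2F_4]-\mathbb E[F_1F_4]\mathbb E[F_2F_3].$$

Write $\kappa_4(F)$ for its value when all four arguments equal $F-\mathbb EF$. Thus $\kappa_4(T)=\sigma^4(\mathbb EZ^4-3)$.

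Let $\xi^1,\dots,\xi^4\in\mathbb Z_c^n$ be nonzero. If their sum is nonzero, then $\kappa(\chi_{\xi^1},\dots,\chi_{\xi^4})=0$. If their sum is zero, then

$$\kappa(\chi_{\xi^1},\dots,\chi_{\xi^4})=1-\#\{j\in\{2,3,4\}:\xi^j=-\xi^1\}.$$

This is negative only if two of $\xi^2,\xi^3,\xi^4$ equal $-\xi^1$. The third then equals $\xi^1$, so all four have the same support. Consequently

$$\kappa(g_{J_1},g_{J_2},g_{J_3},g_{J_4})\ge0\qquad\text{unless }J_1=J_2=J_3=J_4.$$

If $J_1,\dots,J_4$ are the edges of a 4-cycle $u,t,v,s$, this cumulant is at least 1. Indeed, the vectors $e_u-e_t$, $e_t-e_v$, $e_v-e_s$, $e_s-e_u$ sum to zero and have distinct supports.

The coefficients in (5) are nonnegative. Expanding by multilinearity and discarding nonnegative terms, we obtain, for every $c\ge2$,

$$c^{4r-4}\kappa_4(T)\ge b+\sum_{|J|\ge2}d_J^4\,\kappa_4(g_J).\tag{10}$$

Fix $J$ with $|J|=k\ge2$, and let $\nu$ be the number of balanced vectors with support $J$. The function $g_J$ is real, and $\mathbb Eg_J^2=\nu$. It equals $\nu$ whenever $J$ is monochromatic, which has probability $c^{1-k}$. Hence

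$$\kappa_4(g_J)\ge\nu^2\big(\nu^2c^{1-k}-3\big).$$

To construct a balanced vector with support $J$, choose its first $k-1$ entries so that each entry and each partial sum is nonzero. The last entry is then determined and nonzero. This shows that $\nu\ge(c-1)(c-2)^{k-2}$. For $c\ge5$, it follows that

$$\nu^2c^{1-k}\ge\frac{(c-1)^2}c\Big(\frac{(c-2)^2}c\Big)^{k-2}\ge\frac{16}5,$$

so $\kappa_4(g_J)\ge\nu^2/5\ge1$. Now (10) and $\sigma^2\asymp S$ give

$$\varepsilon:=\mathbb EZ^4-3\gtrsim\frac{m^4+b}{S^2}.$$

Theorem 1 yields $\operatorname{Kol}(Z)\lesssim(\varepsilon^{1/4}+\varepsilon)^{1/4}$. Together with $\operatorname{Kol}(Z)\le1$, this gives $\operatorname{Kol}(Z)\lesssim\varepsilon^{1/16}$. ∎

### Part (b)

Let $F$ be real, invariant and of mean zero. Fix a vertex $t$ and put $Q=\sum_{u\ne t}\|\Delta_uF\|_8^2$. By (3), $\|F\|_2^2\lesssim Q$.

For $k\in\{2,4\}$, factoring $(\tau_uF)^k-F^k$ and using Hölder's inequality gives $\|\Delta_u(F^k)\|_2\le k\|\Delta_uF\|_{2k}\|F\|_{2k}^{k-1}$. Applying (3) to $F^k$, we get

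$$\|F\|_{2k}^{2k}\lesssim\|F\|_k^{2k}+Q\|F\|_{2k}^{2k-2},\qquad\text{so}\qquad\|F\|_{2k}^2\lesssim\|F\|_k^2+Q.$$

Taking $k=2$ and then $k=4$ shows that $\|F\|_8^2\lesssim Q$.

With $F=A_t$, this and (7) give $\|A_t\|_8^2\lesssim w_t$. With $F=T-\mathbb ET$, since $\Delta_uT=\Delta_uA_u$, it gives $\|T-\mathbb ET\|_8^2\lesssim\sum_uw_u\asymp\sigma^2$. Thus $\mathbb EZ^8\lesssim1$. The variables $Z^4$ are therefore uniformly integrable, which proves the second assertion. ∎

### Part (c)

Following the idea of [2, Section 4.2], we cancel the negative fourth cumulant of a pyramid against a positive one.

For a single $k$-pyramid, $T/k$ is bounded and converges in law to $\eta/c$, where $\eta$ is Bernoulli with parameter $p=1/c$. For $c\in\{2,3,4\}$,

$$\kappa_4(\eta)=p(1-p)\big(1-6p(1-p)\big)<0.$$

So this count has variance $\asymp k^2$ and fourth cumulant $-(\beta+o(1))k^4$, for some $\beta=\beta(c)>0$.

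For the complete graph $K_n$ we have $S\asymp n^4$, $b\asymp n^8$ and $\sum_{|J|\ge2}d_J^4=O(n^6)$. By (10) and part (b), its count has a positive fourth cumulant $\gamma_n\asymp n^8$ for large $n$.

Take the disjoint union of $K_n$ and a $k$-pyramid with $k=\lceil(\gamma_n/\beta)^{1/4}\rceil\asymp n^2$. The two counts are independent, so their sum has variance $\asymp n^4$ and fourth cumulant $o(n^8)$. Thus $\mathbb EZ^4\to3$.

Along a subsequence, $Z$ converges in law to a sum of two independent variables, one of which takes exactly two values. By Cramér's decomposition theorem, independent summands of a normal variable are normal or constant. So this limit is not normal. ∎
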